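# Wiretap Protocols with Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

A wiretap protocol hides $m$ message symbols in $n$ transmitted symbols from an intruder who reads any $t$ of them. Cheraghchi's thesis constructs zero-leakage protocols of asymptotically optimal rate over every fixed field $\mathbb F_q$. Their stated loss $n-t-m$ is cubic in $\log(1/\epsilon)$, where $\epsilon$ is the error.

We reduce the loss to $\lceil\log_q(1/\epsilon)\rceil+1$. The construction is explicit and has zero leakage. It works for every constant $t/n<1$ and down to exponentially small error. Its decoder is an invertible symbol-fixing extractor that loses about half as much entropy as a random function does. We prove that the leading constant is within a factor of two of the best possible.

For intruders who observe linear combinations, we determine the optimal loss up to four symbols whenever the rate is at least $1/2$. At all other constant rates we obtain binary protocols with loss $2\log_2(1/\epsilon)+O(1)$. We also show that binary affine extractors must lose $(1+\Omega(1))\log_2(1/\epsilon)$ bits when the entropy rate is at most $1/2$.

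*Keywords: wiretap channels, invertible extractors, affine extractors, entropy loss.*

## 1. Introduction

Alice sends Bob a word of $n$ symbols, and an intruder of unlimited computing power inspects $t$ of them. Alice and Bob have no common key. How long a message can the word carry in secret?

The answer is at most $n-t$. Over an alphabet that grows with $n$, Reed–Solomon codes attain this bound with perfect privacy [OW84]. Over a fixed alphabet, one can approach it by tolerating a small error $\epsilon$. The question is then how many message symbols must be given up for a given $\epsilon$. We call this number, $L:=n-t-m$, the *loss*.

The main result on this problem in Cheraghchi's thesis [Che10, Theorem 3.25], based on joint work with Didier and Shokrollahi [CDS12], concerns $t=\delta n$. It gives zero-leakage protocols of rate $1-\delta-o(1)$ and error $O(2^{-n^\alpha})$ for every $\alpha<1/3$. The loss stated for the underlying extractor is $O(n^{3\alpha})$ [Che10, Theorem 3.24].

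Our main result, Theorem 6.3, achieves

$$m=n-t-\lceil\log_q(1/\epsilon)\rceil-1$$

in the same model, for all $\epsilon\ge q^{-cn}$, where $c=c(q,\delta)>0$. Thus error $2^{-n^\alpha}$ costs at most $n^\alpha+2$ symbols, for every $\alpha<1$.

A random decoder does not achieve this. Given the intruder's view, it leaves each message with about $q^L\pm q^{L/2}$ consistent words, so its error is of order $q^{-L/2}$. We avoid these fluctuations by making the encodings of each message, with few exceptions, the solutions of a linear system whose coefficients depend on the message. Whatever the intruder reads, the system has full rank on the remaining coordinates for all but roughly a $q^{-L}$ fraction of the messages. It then has exactly $q^L$ solutions.

The table summarizes our zero-leakage results.

| Observation | Range | Loss achieved | Loss required |
|---|---|---|---|
| $t$ coordinates, any $q$ | $t\le\delta n$ | $\log_q\frac1\epsilon+2$ | $(\frac12-o(1))\log_q\frac1\epsilon$ |
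| $t$ linear forms, any $q$ | $m\ge n/2$ | $\log_q\frac1\epsilon+2$ | $\log_q\frac1\epsilon-3$ |
| $t$ linear forms, $q=2$ | $n/2\le t\le\delta n$ | $2\log_2\frac1\epsilon+O(1)$ | $(1+\Omega(1))\log_2\frac1\epsilon$ |

The asymptotic lower bounds refer to $t,m=\Theta(n)$ and $1\ll\log(1/\epsilon)\ll n$. The last one applies to protocols whose transmitted word is uniformly distributed.

## 2. The Formal Model

Throughout, $q$ is a fixed prime power, and *explicit* means computable in deterministic time polynomial in $n$. Extensions of $\mathbb F_q$ of degree $O(n)$ can be constructed in this time [Sho90]. We write $\mathrm{Tr}$ for the trace to $\mathbb F_q$, and $a_+:=\max\{a,0\}$.

**Definition 2.1** ([Che10, Definition 3.2]). A *protocol* consists of a randomized encoder from $\mathbb F_q^m$ to $\mathbb F_q^n$ and a decoder that always recovers the message. Let $Y$ be the encoding of a uniform message $X$.

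The protocol is *$(t,\epsilon,\gamma)_q$-resilient* if the following holds for every set $S$ of at most $t$ coordinates. With probability at least $1-\gamma$ over the observation $Y|_S$, the conditional distribution of $X$ is $\epsilon$-close to uniform in statistical distance. We call $\epsilon$ the *error* and $\gamma$ the *leakage*.

The protocol is *linearly* resilient if the same holds for the observation $HY$, for every linear map $H$ of rank at most $t$.

Our encoders use uniform $q$-ary coins. If binary coins are required, $O(n)$ bits generate each coin sequence with relative error at most $q^{-n}$. This adds $O(q^{-n})$ to $\epsilon$ and preserves $\gamma=0$.

An *affine source* of dimension $k$ is the uniform distribution on a $k$-dimensional affine subspace $V\subseteq\mathbb F_q^n$. We write $V_0$ for the linear subspace parallel to $V$. The source is *symbol-fixing* if $V_0$ is spanned by coordinate vectors.

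A function $f:\mathbb F_q^n\to\mathbb F_q^m$ is an affine (or symbol-fixing) *$(k,\epsilon)$-extractor* if $f(Y)$ is $\epsilon$-close to uniform for every such source $Y$ of dimension $k$. Equivalently,

$$\sum_{x\in\mathbb F_q^m}\big(q^{-m}-\Pr[f(Y)=x]\big)_+\le\epsilon. \tag{1}$$

Sources of larger dimension are mixtures of sources of dimension $k$, so they are covered too.

**Definition 2.2.** A function $f:\mathbb F_q^n\to\mathbb F_q^m$ is *perfectly invertible* if it is the first component of a bijection $\mathbb F_q^n\to\mathbb F_q^m\times\mathbb F_q^{n-m}$ that is explicit in both directions.

Discarding output symbols preserves perfect invertibility and does not increase the error. The link to protocols is the argument of [Che10, Lemma 3.15].

**Lemma 2.3.** *A perfectly invertible symbol-fixing $(n-t,\epsilon)$-extractor is the decoder of an explicit $(t,\epsilon,0)_q$-resilient protocol. If it is an affine extractor, the protocol is linearly resilient.*

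*Proof.* Encode by applying the inverse bijection to the message and $n-m$ random symbols. Then $Y$ is uniform. Given any observation, $Y$ is therefore a source of the relevant type with dimension at least $n-t$, and the message is $f(Y)$. ∎

With $k=n-t$, the loss of the protocol equals the entropy loss $L=k-m$ of the extractor.

## 3. Review of Related Work

Kamp and Zuckerman [KZ06] extract from symbol-fixing sources by walking on expander graphs. An invertible variant gives protocols with exponentially small error, but over a fixed alphabet their rate stays below $1-\delta$ [Che10, Corollary 3.19].

Gabizon, Raz and Shaltiel [GRS06] obtain $(1-o(1))k$ bits from bit-fixing sources by extracting a seed and applying a seeded procedure to the same source. This idea was extended to affine and other sources in [GR08, Sha06], and it underlies [Che10, Theorem 3.24]. We use it as well. Rao [Rao09] and Doron and Fridman [DF25] extract almost all the entropy of bit-fixing sources for much smaller $k$ than we consider. Both begin by condensing the source linearly.

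Lin, Cheraghchi, Guruswami, Safavi-Naini and Wang [LCG+19] obtain asymptotically optimal rate with secrecy for worst-case messages against non-adaptive intruders. Their construction rests on a seeded extractor with loss $O(\log^3(n/\epsilon))$. Their guarantee is for every message on average over observations. Definition 2.1 with $\gamma=0$ is for a uniform message and every observation.

For binary affine sources of any constant entropy rate, Bourgain [Bou07] extracts $\Omega(n)$ bits with exponentially small error. Li and Zhong achieve such parameters with the additional directional and non-malleability properties [LZ24, LZ26]. We use their result only in Section 7.

We know of no earlier explicit extractor for either class of sources that has loss $O(\log(1/\epsilon))$ at every constant entropy rate over a fixed field.

## 4. Extracting by Division

We begin with rates of at least $1/2$, where the main idea needs no other tools. Alice essentially sends $(u,xu)$, where $x$ is the message and $u$ is random. This is the Wozencraft ensemble (see [Che10, Section 6.3]), with the message selecting the code.

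**Theorem 4.1.** *Let $n/2\le m\le k\le n$ and $L:=k-m$. There is a perfectly invertible affine $(k,2q^{-L})$-extractor $f:\mathbb F_q^n\to\mathbb F_q^m$.*

*Proof.* Let $K:=\mathbb F_{q^m}$ and $r:=n-m\le m$, and regard $\mathbb F_q^r$ as a subspace of $K$. For $(u,v)\in\mathbb F_q^r\times K$, put

$$f(u,v):=\begin{cases}v/u,&u\ne0,\\ v,&u=0.\end{cases} \tag{2}$$

The map $(u,v)\mapsto(f(u,v),u)$ is a bijection, explicit in both directions.

Fix a source $V$ of dimension $k$. Call $x\in K$ *good* if the linear map $(u,v)\mapsto v-xu$ takes $V_0$ onto $K$. If $x$ is not good, then for some $\lambda\ne0$ the form $\mathrm{Tr}(\lambda v)-\mathrm{Tr}(\lambda xu)$ lies in the annihilator $V_0^\perp$.

Consider a fixed element $\mathrm{Tr}(\lambda v)+\varphi(u)$ of $V_0^\perp$ with $\lambda\neq0$. For uniform $x$, the form $u\mapsto-\mathrm{Tr}(\lambda xu)$ is uniform among the linear forms on $\mathbb F_q^r$. It therefore equals $\varphi$ with probability $q^{-r}$. Nonzero scalar multiples of the element give the same event, and $|V_0^\perp|=q^{r-L}$. So at most a $q^{-L}/(q-1)$ fraction of the $x$ fail to be good.

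For good $x$, exactly $q^L$ points of $V$ satisfy $v=xu$. All of them, except possibly $(0,0)$, are mapped to $x$. Hence $x$ contributes at most $q^{-k}$ to (1). The total is at most $q^{-L}/(q-1)+q^{-L}\le2q^{-L}$. ∎

**Corollary 4.2.** *Let $0<\epsilon<1$, and suppose that $m:=n-t-\lceil\log_q(1/\epsilon)\rceil-1$ is at least $n/2$. Then there is an explicit linearly $(t,\epsilon,0)_q$-resilient protocol with message length $m$.* ∎

## 5. Linear Seeded Extractors for Subspaces

At lower rates, division will supply only a short part of the output. To obtain the rest, we need linear maps that have full rank on a given subspace about as often as a random matrix does, but that can be described by $\beta n$ symbols for any constant $\beta>0$.

We first condense losslessly and then hash. The condenser plays the role of the linear version of [GUV09] in [Che10, Corollary 2.23]. We analyze it with a variant of the folded Wronskian [FS12, GK16]; see [CDG26] for a related determinant argument. The hash uses the powering construction of [AGHP92].

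**Lemma 5.1.** *Fix $\beta\in(0,1]$ and let $c_1:=\beta^2/200$. Let $n$ be large enough, and let $d\ge\beta n$, $1\le a\le n'\le n$ and $0\le L\le c_1n$ be integers. There is an explicit family of surjective linear maps $A_s:\mathbb F_q^{n'}\to\mathbb F_q^a$, indexed by $s\in\mathbb F_q^d$, such that every subspace $U$ of dimension at least $a+L$ satisfies*

$$\Pr_s\big[A_s(U)\ne\mathbb F_q^a\big]\le\frac{q^{-L}}{q-1}+q^{-c_1n}.$$

*Proof.* We may assume that $\dim U=\kappa:=a+L\le n'$. Set

$$\ell:=\lfloor\beta n/5\rfloor,\quad g:=\lceil2c_1n\rceil,\quad e:=\ell-g,\quad b:=\lceil\kappa/e\rceil,\quad r:=b\ell-a.$$

For large $n$ we have $g\le\ell/2$ and $2ng/\ell+L+g\le\ell$. Since $\kappa\le b\ell\le\kappa+2ng/\ell+\ell$, it follows that

$$L\le r\le2\ell-g.$$

From the seed we read independent uniform elements $\sigma\in\mathbb F_{q^\ell}$ and $\tau,\tau'\in\mathbb F_{q^{2\ell}}$.

*Condensing.* Choose a nonzero $\omega\in\mathbb F_{q^\ell}$ of order at least $n$. Fewer than $n^2$ elements have smaller order, so one can be found by search. Identify $\mathbb F_q^{n'}$ with the polynomials over $\mathbb F_q$ of degree less than $n'$, and define

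$$C_\sigma(P):=\big(P(\sigma),P(\omega\sigma),\dots,P(\omega^{b-1}\sigma)\big)\in\mathbb F_q^{b\ell}.$$

We claim that $C_\sigma$ is injective on $U$ except with probability at most $n^2q^{-g}$.

Take a monic basis $P_1,\dots,P_\kappa$ of $U$ with degrees $d_1<\dots<d_\kappa$. For $1\le h\le\kappa$, write $h-1=jb+i$ with $0\le i<b$; then $j<e$. Let $D(T)$ be the determinant of the $\kappa\times\kappa$ matrix whose $(\nu,h)$ entry is

$$P_\nu\big((\omega^iT)^{q^j}\big).$$

This entry has degree $d_\nu q^j$ and leading coefficient $(\omega^{d_\nu q^j})^i$.

Divide the rows, and likewise the columns, into consecutive groups of size $b$, the last possibly smaller. Consider a term in the expansion of $D$. If a row of larger degree is matched to a smaller value of $j$ than some row of smaller degree, exchanging their columns strictly increases the degree of the term. So the terms of top degree are exactly those that match each row group with the corresponding column group.

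The leading coefficients of these terms sum to a product of Vandermonde determinants, one for each $j$, with nodes $\omega^{d_\nu q^j}$. The nodes within each group are distinct, because $d_\nu<n$. Thus $D\ne0$, and $\deg D\le n^2q^e$.

Suppose $C_\sigma(P)=0$ for a nonzero $P\in U$. Then $P((\omega^i\sigma)^{q^j})=P(\omega^i\sigma)^{q^j}=0$ for all $i<b$ and all $j$. The rows are therefore dependent at $T=\sigma$, so $D(\sigma)=0$. This proves the claim.

*Hashing.* Regard $\lambda\in\mathbb F_q^a$ as a polynomial of degree less than $a$. Let $M\lambda$ consist of the first $r$ coordinates over $\mathbb F_q$ of $\tau'\lambda(\tau)$. This defines an $r\times a$ matrix $M$. For $\lambda\ne0$ and any $\mu\in\mathbb F_q^r$,

$$\Pr[M\lambda=\mu]\le q^{-r}+\Pr[\lambda(\tau)=0]\le q^{-r}(1+nq^{-g}).$$

Define $H:\mathbb F_q^r\times\mathbb F_q^a\to\mathbb F_q^a$ by $H(v_0,v_1):=M^\top v_0+v_1$.

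Fix a $\sigma$ for which $U':=C_\sigma(U)$ has dimension $\kappa$. Then $H(U')\ne\mathbb F_q^a$ exactly when $(M\lambda,\lambda)\in U'^\perp$ for some $\lambda\ne0$. The space $U'^\perp$ has dimension $r-L$. A union bound over its one-dimensional subspaces bounds the probability of this event by $q^{-L}/(q-1)+nq^{-g}$.

Let $A_s:=H\circ C_\sigma$ if this map is surjective, and let $A_s$ be a fixed coordinate projection otherwise. The replacement affects only seeds that already fail for every $U$. Since $(n^2+n)q^{-g}\le q^{-c_1n}$ for large $n$, the lemma follows. ∎

We call $L$ the *slack* of the family. For a surjective linear map $A$, let $\bar A$ be the projection onto the non-pivot coordinates of its reduced row echelon form. Then $(A,\bar A)$ is a linear bijection.

## 6. Invertible Symbol-Fixing Extractors and the Main Protocol

Division needs a source of entropy rate above $1/2$. A fixed linear map produces one from any symbol-fixing source of constant rate. This follows from the standard relation between distance and list decoding from erasures (cf. [Gur03]).

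**Lemma 6.1.** *For every $\eta\in(0,1]$ there is $R>0$ with the following property. For all large $n$ and all $n_0\le Rn$, there is an explicit $n_0\times n$ matrix of rank $n_0$ in which any $\eta n$ or more columns span a subspace of codimension at most $\log_q(2/\eta)$.*

*Proof.* For every constant relative distance below $1-1/q$, concatenation gives explicit linear codes of positive constant rate [Rot06, Chapter 12]. Padding with $o(n)$ zeros makes them available at every large length. Take a generator matrix of an $n_0$-dimensional subcode of such a code with distance at least $(1-1/q)(1-\eta/2)n$.

Suppose that a set of at least $\eta n$ columns spans a subspace of codimension $\Delta$. The codewords vanishing on this set form a subcode of dimension $\Delta$. Their average weight is at most $(1-1/q)(1-\eta)n$. Comparison with the minimum distance gives

$$1-\eta\ge(1-q^{-\Delta})(1-\eta/2)\ge1-\eta/2-q^{-\Delta}.$$

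Hence $q^\Delta\le2/\eta$. ∎

The quotient $s$ obtained by division cannot directly seed the extraction of everything else, because the subspace that remains depends on $s$. However, a large part of that subspace does not depend on $s$. We use $s$ to extract a second seed $s'$ from this part, and then use $s'$ to finish.

**Theorem 6.2.** *For every prime power $q$ and every $\eta\in(0,1]$ there is $c>0$ such that the following holds for all large $n$. For $\eta n\le k\le n$ and $1\le m\le k$, there is a perfectly invertible symbol-fixing $(k,\epsilon)$-extractor $f:\mathbb F_q^n\to\mathbb F_q^m$ with*

$$\epsilon=\frac{q^{-(k-m)}}{q-1}+q^{-cn}.$$

*Proof.* Let $R$ be as in Lemma 6.1. Put $\beta:=\min\{R,\eta\}/5$, $d:=\lceil\beta n\rceil$ and $c_1:=\beta^2/200$.

It suffices to treat $L:=k-m\le c_1n$. For larger $L$, use the extractor with loss $\lfloor c_1n\rfloor$, whose error is $q^{-\Omega(n)}$, and discard output symbols. For large $n$ we have $2d\le Rn$ and $k-2d\ge d+c_1n$. In particular, $m>2d$.

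*Construction.* Let $K:=\mathbb F_{q^d}$, identified with $\mathbb F_q^d$. Complete the matrix of Lemma 6.1 with $n_0=2d$ to an invertible matrix. This gives linear coordinates

$$y\longleftrightarrow(u,v,w)\in K\times K\times\mathbb F_q^{n-2d},$$

where $(u,v)$ is the image of $y$ under the matrix of the lemma. Take two families from Lemma 5.1:

- $A_s:\mathbb F_q^{n-d}\to\mathbb F_q^d$, with slack $\lfloor c_1n\rfloor$;
- $B_{s'}:\mathbb F_q^{n-2d}\to\mathbb F_q^{m-2d}$, with slack $L$.

Define $f(y):=(s,s',z)$, where

$$s:=\begin{cases}v/u,&u\ne0,\\ v,&u=0,\end{cases}\qquad s':=A_s(u,w),\qquad z:=B_{s'}\bar A_s(u,w).$$

*Inversion.* Write $w':=\bar A_s(u,w)$. Each step in

$$(u,v,w)\mapsto(s,u,w)\mapsto(s,s',w')\mapsto(s,s',z,\bar B_{s'}w')$$

is a bijection, explicit in both directions. So $f$ is perfectly invertible.

*Rank.* Fix a symbol-fixing source $V$ of dimension $k$. The image of $V_0$ under $y\mapsto(u,v)$ has some codimension $\Delta\le\log_q(2/\eta)$ in $K^2$.

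We now treat $s$ and $s'$ as free parameters, and consider the linear map

$$\Lambda_{s,s'}(y):=\big(v-su,\;A_s(u,w),\;B_{s'}\bar A_s(u,w)\big)\in\mathbb F_q^m.$$

Call $(s,s')$ *good* if the following conditions hold:

1. The first component is surjective on $V_0$.
2. The second component is surjective on $V_*:=\{y\in V_0:u=v=0\}$.
3. The third component is surjective on $V_s:=\{y\in V_0:v=su,\ A_s(u,w)=0\}$.

The first component vanishes on $V_*$, and the first two vanish on $V_s$. Hence $\Lambda_{s,s'}(V_0)=\mathbb F_q^m$ for every good pair. We bound the probability that each condition fails when $s$ and $s'$ are independent and uniform.

If condition 1 fails, some form $\mathrm{Tr}(\lambda(v-su))$ with $\lambda\ne0$ annihilates the image of $V_0$ in $K^2$. The annihilator has $q^\Delta$ elements, and a form of this kind determines $s$. The probability is thus at most $q^{\Delta-d}$.

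For condition 2, the space $V_*$ does not depend on $s$. It has dimension at least $k-2d\ge d+c_1n$, and $y\mapsto(u,w)$ is injective on it. By Lemma 5.1, the probability of failure is $q^{-\Omega(n)}$.

For condition 3, fix $s$. The space $V_s$ has dimension at least $k-2d=(m-2d)+L$. The map $y\mapsto\bar A_s(u,w)$ is injective on it, and its image does not depend on $s'$. By Lemma 5.1, the probability of failure is at most $q^{-L}/(q-1)+q^{-c_1n}$.

Altogether, the fraction of pairs that are not good is at most $q^{-L}/(q-1)+q^{-\Omega(n)}$.

*Counting.* For a message $x=(s,s',z)$, consider the solutions $y\in V$ of

$$\Lambda_{s,s'}(y)=(0,s',z).$$

If $(s,s')$ is good, there are exactly $q^L$ solutions. Every solution with $u\ne0$ has $f(y)=x$. So if $N_0(x)$ denotes the number of solutions with $u=0$, a message with a good pair contributes at most $q^{-k}N_0(x)$ to (1).

A solution with $u=0$ also has $v=0$. At most $q^{k-2d+\Delta}$ points of $V$ have $u=v=0$. For each $s$, each of these points is a solution for exactly one pair $(s',z)$. Consequently,

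$$q^{-k}\sum_xN_0(x)\le q^{\Delta-d}=q^{-\Omega(n)}.$$

The remaining messages contribute at most the fraction of pairs that are not good. This gives the stated error. ∎

**Theorem 6.3 (Main theorem).** *For every prime power $q$ and every $\delta\in[0,1)$ there is $c>0$ such that the following holds for all large $n$. For every $t\le\delta n$ and every $\epsilon\in[q^{-cn},1)$, there is an explicit $(t,\epsilon,0)_q$-resilient wiretap protocol with block length $n$ and message length*

$$m=n-t-\lceil\log_q(1/\epsilon)\rceil-1.$$

*Proof.* Apply Theorem 6.2 with $\eta=1-\delta$ and $k=n-t$, and let $c'$ be its constant. Take $c:=\min\{c',\eta\}/2$. For large $n$ we have $m\ge1$, and each of the two error terms is at most $\epsilon/2$. Lemma 2.3 gives the protocol. ∎

## 7. Invertible Affine Extractors

Lemma 6.1 has no counterpart for general affine sources of small rate, since the source may lie in the kernel of the chosen matrix. We use instead a *directional* affine extractor, a notion introduced in [GPT22].

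**Theorem 7.1** ([LZ24, Theorem 1]; see also [LZ26, Theorem 1.2]). *For every $\eta'\in(0,1]$ there is $c_0>0$ such that, for all large $n'$, there is an explicit function $F$ on $\mathbb F_2^{n'}$ with at least $c_0n'$ output bits and the following property. For every affine source $W$ of dimension at least $\eta'n'$ and every $h\ne0$, the pair $(F(W),F(W+h))$ is $2^{-c_0n'}$-close to $(U,F(W+h))$, where $U$ is independent and uniform.*

The translate $W+h$ is also an affine source. So the pair is $2\cdot2^{-c_0n'}$-close to uniform, and this remains true if $F$ is truncated.

The next construction has the same form as that of [Che10, Theorem 3.24], including the additive mask that makes it invertible. Its components and its analysis differ. The directional property allows a collision estimate, as in the Leftover Hash Lemma, on subspaces far too small for $F$ to extract from individually.

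**Theorem 7.2.** *For every $\eta\in(0,1]$ there is $c>0$ such that the following holds for all large $n$. For $\eta n\le k\le n$ and $1\le m\le k$, there is a perfectly invertible affine $(k,\epsilon)$-extractor $f:\mathbb F_2^n\to\mathbb F_2^m$ with*

$$\epsilon=2^{1-(k-m)/2}+2^{-cn}.$$

*Proof.* Let $c_0$ be the constant of Theorem 7.1 for $\eta'=\eta/2$. Put

$$\beta:=\min\{\eta,c_0\}/10,\quad d:=\lceil\beta n\rceil,\quad n':=n-d,\quad\epsilon_0:=2^{-c_0n'}.$$

Then $k-d\ge\eta'n'$ and $2^{2d}\epsilon_0=2^{-\Omega(n)}$. Truncate $F$ to $d$ bits. As before, we may assume that $L:=k-m\le\beta^2n/200$.

Take $A_s:\mathbb F_2^{n'}\to\mathbb F_2^{m-d}$ from Lemma 5.1, with slack $L$. For $y=(u,w)\in\mathbb F_2^d\times\mathbb F_2^{n'}$, define

$$S(y):=u+F(w),\qquad f(y):=\big(S(y),A_{S(y)}w\big).$$

Appending $\bar A_{S(y)}w$ gives a bijection that is explicit in both directions.

Let $Y$ be uniform on an affine space $V$ of dimension $k$. Conditioned on $u$, the component $w$ is an affine source of dimension at least $k-d$. Thus $S(Y)$ is $\epsilon_0$-close to uniform. Moreover, for every $s$ and every $h=(h_u,h_w)\ne0$,

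$$\Pr[S(Y)=S(Y+h)=s]\le2^{-2d}+2\epsilon_0. \tag{3}$$

If $h_w\ne0$, this follows from Theorem 7.1 after conditioning on $u$. If $h_w=0$, the event is impossible.

Call $s$ *good* if $y\mapsto A_sw$ is surjective on $V_0$. The projection of $V_0$ to the $w$ coordinates has dimension at least $k-d$. So all but a $2^{-L}+2^{-\Omega(n)}$ fraction of the seeds are good.

Fix a good $s$, and let $W_s:=\{y\in V_0:A_sw=0\}$, which has $2^{d+L}$ elements. Put $p_z:=\Pr[S(Y)=s\mid A_sw=z]$. Since $A_sw$ is uniform,

$$2^m\Pr[f(Y)=(s,z)]=2^dp_z,\qquad\mathbb E_z\,p_z\ge2^{-d}-\epsilon_0.$$

For uniform $h\in W_s$, the points $Y$ and $Y+h$ are independent and identically distributed given $A_sw$. Separating $h=0$ and using (3), we obtain

$$\mathbb E_z\,p_z^2=\Pr_{Y,h}[S(Y)=S(Y+h)=s]\le2^{-d-L}(2^{-d}+\epsilon_0)+2^{-2d}+2\epsilon_0.$$

Therefore

$$\mathbb E_z(2^dp_z-1)^2\le2^{-L}+5\cdot2^{2d}\epsilon_0.$$

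By Cauchy–Schwarz, the good seeds together contribute at most $2^{-L/2}+2^{-\Omega(n)}$ to (1). The other seeds contribute at most $2^{-L}+2^{-\Omega(n)}$. ∎

An affine source over a field of characteristic two is also affine over $\mathbb F_2$. Lemma 2.3 now gives the following.

**Corollary 7.3.** *Let $q$ be a power of two and $\delta\in[0,1)$. There is $c>0$ such that, for all large $n$, all $t\le\delta n$ and all $\epsilon\in[q^{-cn},1)$, there is an explicit linearly $(t,\epsilon,0)_q$-resilient protocol with loss at most $2\log_q(1/\epsilon)+5$.* ∎

A linearly resilient protocol keeps its guarantee if the word passes through a linear error-correcting code or a linear network code before $t$ symbols are read. Corollaries 4.2 and 7.3 thus apply, with the same loss, to the noisy-channel and network settings of [Che10, Section 3.7].

## 8. Negative Results

No efficiency is assumed in this section. Throughout, $m,t\ge1$ and $L\ge0$.

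### 8.1 Linear observations

The following bound shows that Corollary 4.2 is optimal up to four symbols.

**Theorem 8.1.** *Every linearly $(t,\epsilon,\gamma)_q$-resilient protocol with loss $L$ satisfies $\epsilon+\gamma\ge q^{-L-1}/4$.*

*Proof.* For a subspace $W$ and a coset $a\in\mathbb F_q^n/W$, let $g(a)$ be the real vector with entries

$$g(a)_x:=\Pr[X=x,\ Y\in a]-q^{-m}\Pr[Y\in a].$$

Then $\sum_ag(a)=0$. The quantity $\alpha(W):=\frac12\sum_a\|g(a)\|_1$ is the expected distance of the message from uniform, given the coset of $Y$.

If $\dim W=m-1$, each coset is consistent with at most $q^{m-1}$ messages. Hence $\alpha(W)\ge1-1/q$. Such a subspace has codimension $t+L+1$.

Now let $W$ have codimension $j\ge2$. Choose a uniform nonzero $h\in\mathbb F_q^n/W$, and let $W'$ be obtained by adjoining $h$ to $W$. Then

$$\alpha(W')=\frac1{2q}\sum_a\Big\|\sum_{\lambda\in\mathbb F_q}g(a+\lambda h)\Big\|_1.$$

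For $\lambda\ne0$ we have $\mathbb E_h\,g(a+\lambda h)=-g(a)/(q^j-1)$. Jensen's inequality gives

$$\mathbb E_h\,\alpha(W')\ge\frac{q^{j-1}-1}{q^j-1}\,\alpha(W).$$

Repeating this step $L+1$ times yields a subspace $W$ of codimension $t$ with

$$\alpha(W)\ge\Big(1-\frac1q\Big)\frac{q^t-1}{q^{t+L+1}-1}\ge\frac{q^{-L-1}}4.$$

On the other hand, resilience gives $\alpha(W)\le\epsilon+\gamma$. ∎

### 8.2 Coordinate observations

An intruder who reads only coordinates cannot use a random direction. We use a positivity argument in the Fourier domain instead, in the spirit of Delsarte's inequalities.

**Theorem 8.2.** *For every $q$ and every $\xi>0$ there is $C$ such that every $(t,\epsilon,0)_q$-resilient protocol with loss $L$, $m\ge C$ and $t\ge C(L+1)$ satisfies*

$$\epsilon\ge q^{-(2+\xi)L-C}.$$

*Proof.* Let $j$ be a large integer depending on $q$ and $\xi$, and take $C$ large in terms of $j$. Put $r:=L+j$ and $N:=t+r=n-m+j$. We may assume that $\epsilon q^r\le1/2$, since otherwise the claim holds.

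Let $p_x$ be the probability mass function of the first $N$ symbols of $Y$ given $X=x$, and let $\nu:=\mathbb E_xp_x$. We use the Euclidean norm and inner product for functions on $\mathbb F_q^N$.

For $I\subseteq[N]$, let $P_I$ be the operator that averages over the coordinates in $I$. These operators are commuting orthogonal projections, and they preserve nonnegativity. For $|I|=r$, resilience for the set $[N]\setminus I$ gives the pointwise bound

$$\mathbb E_x|P_Ip_x-P_I\nu|=2\,\mathbb E_x(P_Ip_x-P_I\nu)_+\le2\epsilon P_I\nu. \tag{4}$$

*Truncation.* Fix one set $I_0$ of size $r$, and write $Q:=P_{I_0}$. Define

$$\tilde p_x:=\min\{p_x,\ q^rQ\nu\},\qquad\theta:=\mathbb E_x(p_x-\tilde p_x),\qquad g_x:=\tilde p_x-\nu.$$

On a subcube $\Gamma$ with free coordinates $I_0$, the function $q^rQ\nu$ equals $\nu(\Gamma)$. Also,

$$\sum_{a\in\Gamma}\big(p_x(a)-\nu(\Gamma)\big)_+\le\big(p_x(\Gamma)-\nu(\Gamma)\big)_+.$$

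Thus (4) gives $Q\theta\le\epsilon Q\nu$. Moreover, $|g_x|\le q^rQ\nu$. For every $I$ of size $r$, it follows that

$$\begin{aligned}\mathbb E_x\|P_Ig_x\|^2&\le q^r\langle P_IQ\nu,\ 2\epsilon P_I\nu+P_I\theta\rangle\\&=q^r\langle P_I\nu,\ 2\epsilon Q\nu+Q\theta\rangle\le3\epsilon q^r\|\nu\|^2.\end{aligned} \tag{5}$$

*Averaging over one coordinate.* We have $0\le\theta\le q^rQ\theta\le Q\nu/2$, so $\|\nu-\theta\|\ge\|\nu\|/2$.

Each point of $\mathbb F_q^N$ has $q^{m-j}$ completions to a full word. It is therefore consistent with at most a $q^{-j}$ fraction of the messages. By Cauchy–Schwarz,

$$\mathbb E_x\|\tilde p_x\|^2\ge q^j\|\nu-\theta\|^2\ge q^j\|\nu\|^2/4.$$

Since $\tilde p_x\ge0$, every $i\in[N]$ satisfies

$$\|P_{\{i\}}\tilde p_x\|^2=\langle\tilde p_x,P_{\{i\}}\tilde p_x\rangle\ge\|\tilde p_x\|^2/q.$$

Replacing $\tilde p_x$ by $g_x$ changes each of $(\mathbb E_x\|\tilde p_x\|^2)^{1/2}$ and $(\mathbb E_x\|P_{\{i\}}\tilde p_x\|^2)^{1/2}$ by at most $\|\nu\|$. For large enough $j$, we conclude that

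$$\mathbb E_x\|g_x\|^2\ge\|\nu\|^2,\qquad\mathbb E_x\|P_{\{i\}}g_x\|^2\ge q^{-1-\xi/2}\,\mathbb E_x\|g_x\|^2. \tag{6}$$

*Averaging over $r$ coordinates.* Choose a frequency $\zeta\in\mathbb F_q^N$ with probability proportional to $\mathbb E_x|\hat g_x(\zeta)|^2$, and let $Z$ count its zero coordinates. The projection $P_I$ retains exactly the frequencies that vanish on $I$. So (6) gives $\mathbb EZ\ge q^{-1-\xi/2}N$.

For a uniform set $I$ of size $r$, convexity yields

$$\frac{\mathbb E_{I,x}\|P_Ig_x\|^2}{\mathbb E_x\|g_x\|^2}=\mathbb E\frac{\binom Zr}{\binom Nr}\ge\mathbb E\Big(\frac{(Z-r)_+}N\Big)^r\ge\Big(q^{-1-\xi/2}-\frac rN\Big)_+^r\ge q^{-(1+\xi)r}.$$

The last step uses $r/N\le j/C$. Combining this with (5) and (6) gives $\epsilon\ge q^{-(2+\xi)r}/3$, which proves the theorem. ∎

### 8.3 A threshold at entropy rate one half

Theorem 4.1 gives error $2^{1-L}$ over $\mathbb F_2$ as soon as $k\ge n/2+L$. We show that this is impossible for $k\le n/2$.

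We use the following consequence of the Balog–Szemerédi–Gowers theorem [TV06, Section 2.5] and the polynomial Freiman–Ruzsa theorem [GGMT25].

**Theorem 8.3.** *There is an absolute constant $B\ge1$ with the following property. Let $A\subseteq\mathbb F_2^n$ be nonempty, and let $\rho:=\Pr_{a_1,a_2,a_3\in A}[a_1+a_2+a_3\in A]$. Then some affine subspace $H$ satisfies $|H|\le|A|$ and $|A\cap H|\ge(\rho/2)^B|A|$.*

Indeed, the first theorem gives $A'\subseteq A$ with $|A'|\ge|A|/K$ and $|A'+A'|\le K|A'|$, where $K=(2/\rho)^{O(1)}$. The second covers $A'$ by at most $2K^{12}$ cosets of a subspace of size at most $|A'|$. One of these cosets serves as $H$.

**Theorem 8.4.** *There are absolute constants $c,C>0$ such that the following holds. If $k\le n/2$ and $L:=k-m$ satisfies $C\le L\le m$, then every affine $(k,\epsilon)$-extractor $f:\mathbb F_2^n\to\mathbb F_2^m$ has $\epsilon\ge2^{-(1-c)L}$.*

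*Proof.* Let $c:=1/(6B)$, and suppose that $\epsilon<2^{-(1-c)L}$. Let $\phi:\mathbb F_2^k\to\mathbb F_2^n$ be a uniformly random affine map. It fails to be injective with probability at most $2^{k-n}\le2^{-L}$. Writing $N_x:=|\{v:f(\phi(v))=x\}|$, we have

$$\sum_x\mathbb E|N_x-2^L|\le2^{k+1}(\epsilon+2^{-L}).$$

Hence some $x$ satisfies $\mathbb E|N_x-2^L|\le2^{cL+2}$. Put

$$A:=f^{-1}(x),\qquad\alpha:=|A|/2^n,\qquad\lambda:=\mathbb EN_x=2^k\alpha,\qquad D:=N_x-\lambda.$$

For large $C$ we have $2^{L-1}\le\lambda\le2^{L+1}$, $\alpha\le1/2$ and $\mathbb E|D|\le2^{cL+3}$.

The images under $\phi$ of any three distinct points are independent and uniform. So $\mathbb ED^2=\lambda(1-\alpha)\ge\lambda/2$.

Next expand the fourth power of $D=\sum_v(1_A(\phi(v))-\alpha)$. Terms with a repeated point contribute at most $\lambda+3\lambda^2$ to the expectation. Four distinct points contribute zero unless they sum to zero. In that case they contribute $\rho\alpha^3-\alpha^4$, with $\rho$ as in Theorem 8.3. Therefore

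$$\mathbb ED^4\le4\lambda^2+\rho\lambda^3.$$

Hölder's inequality, $(\mathbb ED^2)^3\le(\mathbb E|D|)^2\,\mathbb ED^4$, now gives

$$\rho\ge2^{-2cL-9}-4/\lambda\ge2^{1-3cL}$$

for large $C$. By Theorem 8.3, some affine subspace $H$ has $|H|\le|A|$ and $|A\cap H|\ge2^{-L/2}|A|$.

Since $k\le n/2$, we have $|A|\ge2^{n-k+L-1}\ge2^{k+L-1}$, and so $\dim H\ge k$. Yet $f$ equals $x$ on at least a $2^{-L/2}$ fraction of $H$. This exceeds $2^{-m}+\epsilon$, a contradiction. ∎

## 9. Concluding Remarks

Two gaps in the leading constant remain. For coordinate observations, the optimal coefficient of $\log_q(1/\epsilon)$ lies between $1/2$ and $1$, and we have not determined it. For binary affine extractors of entropy rate at most $1/2$, it lies strictly above $1$ and is at most $2$.

Section 7 is restricted to characteristic two because it relies on Theorem 7.1. Finally, all our guarantees concern a uniform message, as in [Che10]. It would be interesting to know the least loss at which an explicit protocol can protect every individual message from an adaptive intruder.
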